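\documentclass[11pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{dlemma}{Doubling Lemma}
\newtheorem*{ilemma}{Iteration Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{The optimal range in Liouville theorems for superlinear
parabolic systems with gradient structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the exact range of exponents in Quittner's Liouville theorem
for the system
$$ U_t-D\Delta U=\nabla G(U) \qquad\hbox{in }\ \R^n\times\R, $$
where $\nabla G$ is $p$-homogeneous and a positive linear combination of its
components is positive. There are no nontrivial nonnegative solutions if
$p>1$, $(n-2)p<n+2$ and $(n-3)p\le n-1$, and there are counterexamples for all
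other $p>1$. The endpoint $p=(n-1)/(n-3)$, $n\ge5$, was open even for steady
states. The diffusion coefficients may be unequal, and $G$ need not be positive.
In the same range we exclude positive solutions of Schr\"odinger type systems
with any number of components and any strictly copositive coupling matrix.
In particular, we prove the conjecture of Tavares, Terracini, Verzini and Weth
on the cubic system in $\R^3$. Universal estimates in arbitrary domains follow.
\end{abstract}

\section{Introduction}
\label{intro}

This paper is concerned with entire solutions $U=(u_1,\dots,u_m)$ of the system
\begin{equation} \label{eq-U}
 U_t-D\Delta U=F(U), \qquad x\in\R^n,\ t\in\R,
\end{equation}
where $D=\hbox{diag}(d_1,\dots,d_m)$, $d_i>0$, and
\begin{equation} \label{FG}
 F=\nabla G,\qquad G\in C^1(\R^m),\qquad
 G(\lambda U)=\lambda^{p+1}G(U)\ \hbox{ for }\lambda>0.
\end{equation}
We ask for which $p>1$ the only nonnegative solution is $U\equiv0$.
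Solutions are understood to belong to $W^{2,1}_{s,loc}$ for all finite $s$;
this includes classical solutions. We set $\beta:=1/(p-1)$ and note that
(\ref{eq-U}) is invariant under the transformations
\begin{equation} \label{scal}
 U\mapsto\lambda^{2\beta}U(x_0+\lambda x,t_0+\lambda^2t),\qquad\lambda>0.
\end{equation}

\paragraph{General gradient systems.}
Suppose first that there is $\xi\in(0,\infty)^m$ with
\begin{equation} \label{F2}
 \xi\cdot F(U)>0\quad\hbox{for all }\ U\in[0,\infty)^m\setminus\{0\}.
\end{equation}
Our condition on the exponent is
\begin{equation} \label{range}
 p>1,\qquad (n-2)p<n+2,\qquad (n-3)p\le n-1.
\end{equation}
For $n\le4$ this is the whole Sobolev subcritical range, and for $n\ge5$ it
means $1<p\le(n-1)/(n-3)$.

\begin{theorem} \label{thm1}
Under the conditions \eqref{FG}, \eqref{F2} and \eqref{range},
every nonnegative solution of \eqref{eq-U} vanishes identically.
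\end{theorem}

Quittner \cite[Theorems 1 and 3]{Q16} proved this for $(n-2)p<n$, assuming also
that $D=I$, $G\in C^{2+\alpha}_{loc}$ and $G(U)>0$ for $U\ne0$.
He later showed in \cite{Q21,Q22}, again for $D=I$, that the parabolic
Liouville theorem follows from the elliptic one whenever $(n-2)p<n+2$.
By the theorem of Gidas and Spruck \cite{GS}, this settles the scalar equation
$u_t-\Delta u=u^p$. For systems, the elliptic theorem is due to Quittner and
Souplet \cite{QS12} if $(n-2)p<n+2$ and $(n-3)p<n-1$.
Recently Bian and Yang \cite{BY} found nontrivial nonnegative steady states of
a two-component Schr\"odinger system for $(n-1)/(n-3)<p<(n+2)/(n-2)$.
At $p=(n-1)/(n-3)$ they excluded steady states of that system which are periodic
in one variable, and left the general case open.

Theorem~\ref{thm1} settles this endpoint, which contains, for example,
quadratic systems in $\R^5$. In every dimension it also allows unequal diffusion
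coefficients, for which the weighted energy used in \cite{Q16,Q21,Q22} is not
available. The range (\ref{range}) cannot be enlarged, even under the stronger
hypotheses of \cite{Q16}:

\begin{theorem} \label{thm2}
If $p>1$ does not satisfy \eqref{range}, then there exists
$G\in C^{2+\alpha}_{loc}(\R^2)$, $\alpha>0$, positive away from the origin and
satisfying \eqref{FG} and \eqref{F2}, such that \eqref{eq-U} with $D=I$ has a
positive bounded steady state.
\end{theorem}

The construction behind Theorem~\ref{thm2} is that of \cite{BY}.
The potential used there is not of class $C^2$, so we give a short
adaptation to a smoother one.

\paragraph{Schr\"odinger type systems.}
Let now $\cB=(b_{ij})$ be a symmetric $m\times m$ matrix, $p=2r+1$, and, for $U\ge0$,
\begin{equation} \label{Schr}
 F_i(U)=u_i^r\,g_i(U),\qquad g_i(U):=\sum_{j=1}^m b_{ij}u_j^{r+1}.
\end{equation}
Then (\ref{FG}) holds with $G(U)=\frac1{p+1}\sum_{i,j} b_{ij}|u_iu_j|^{r+1}$.
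The matrix $\cB$ is called strictly copositive if $\zeta\cdot\cB\zeta>0$ for all
$\zeta\in[0,\infty)^m\setminus\{0\}$. For $m\ge3$ this does not imply (\ref{F2}),
see \cite{TTVW}. If $p<3$, then a component may vanish on a proper open subset,
and we shall need the condition
\begin{equation} \label{P}
 u_i>0\ \hbox{ at every point where }\ g_i(U)>0,\qquad i=1,\dots,m.
\end{equation}
It holds for all positive solutions. It also holds for all nonnegative solutions
if $b_{ij}\le0$ for $i\ne j$.

\begin{theorem} \label{thm3}
Assume \eqref{range} and \eqref{Schr}, with $\cB$ strictly copositive.
Let $U$ be a nonnegative solution of \eqref{eq-U}, and suppose that $p\ge3$ or that
\eqref{P} holds. Then $U\equiv0$. In particular, there are no positive solutions.

If $n\ge5$, then the same is true for $1<p<(n-1)/(n-3)+\eps$,
with some $\eps=\eps(n,\cB,D)>0$.
\end{theorem}

To our knowledge, the earlier results covering all strictly copositive matrices
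with $m\ge3$ require $(n-2)p<n$, even for steady states
\cite{TTVW,QS12,S12}. This excludes the cubic system
\begin{equation} \label{cubic}
 -\Delta u_i=\sum_{j=1}^m b_{ij}u_j^2u_i\quad\hbox{in }\R^3,\qquad i=1,\dots,m.
\end{equation}
Tavares, Terracini, Verzini and Weth \cite[Theorem 1.1]{TTVW} proved that
(\ref{cubic}) has a nontrivial nonnegative solution if $b_{ii}\ge0$ for all $i$
and $\cB$ is not strictly copositive. They conjectured that it has none if $\cB$
is strictly copositive. Theorem~\ref{thm3} with $n=p=3$ proves this conjecture.

Condition (\ref{P}) cannot simply be omitted:

\begin{theorem} \label{thm4}
Let $n\ge1$, $m=3$ and $D=I$. For every $p>1$ close enough to $1$ there is a
strictly copositive matrix $\cB$ such that \eqref{eq-U}, \eqref{Schr} has a
nontrivial nonnegative bounded steady state.
\end{theorem}

By the method of \cite{PQS}, our Liouville theorems give universal singularity
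and decay estimates, including the type I blow-up rate for the Cauchy problem.

\begin{theorem} \label{thm5}
Let $\Omega\subset\R^n$ be a domain, $-\infty\le T_1<T_2\le\infty$, and let
$U\ge0$ solve $U_t-D\Delta U=F(U)$ in $\Omega\times(T_1,T_2)$.
Assume the hypotheses of Theorem~\ref{thm1}, or those of Theorem~\ref{thm3}
(including \eqref{P} if $p<3$). Then
$$ |U(x,t)|\le C\bigl((t-T_1)^{-\beta}+(T_2-t)^{-\beta}
   +\dist^{-2\beta}(x,\partial\Omega)\bigr), $$
where $C=C(n,F,D)$ and terms containing an infinite distance are omitted.
\end{theorem}

\paragraph{Method of proof.}
The nonexistence results rest on two statements in which no sign condition is
imposed on $U$ or $G$. The first one is elliptic.

\begin{theorem} \label{thmE}
Assume \eqref{FG} and \eqref{range}. Let $U$ be a bounded steady state of
\eqref{eq-U}, and suppose that there exist $A>0$ and $w\in C(\R^n)$ such that
\begin{equation} \label{dom}
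 |U|\le Aw,\qquad -\Delta w\ge w^p\ \hbox{ in the sense of distributions.}
\end{equation}
Then $U\equiv0$.
\end{theorem}

As in \cite{S09,QS12}, we use the Pohozaev identity on well chosen spheres
and a feedback argument. The Sobolev inequalities on spheres employed there are
replaced by a covering argument: the spheres are chosen to avoid the set where
$U$ concentrates. Doing this at two different scales gives the endpoint.
(An endpoint of a similar kind, for the Lane--Emden system on the Heisenberg
group, is treated in the recent preprint \cite{H}.)
Under (\ref{F2}) one can take for $w$ a linear function of $U$, as in
\cite{DWW,TTVW}. In Theorem~\ref{thm3} we use instead a concave function of $U$,
assembled from power means associated with the faces of the cone $[0,\infty)^m$.

The second statement reduces the parabolic problem to the elliptic one.

\begin{theorem} \label{thmR}
Assume \eqref{FG}, $p>1$ and $(n-2)p<n+2$. Let $\cS$ be a set of solutions of
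\eqref{eq-U} which is invariant under \eqref{scal} and closed under locally
uniform convergence. If $\cS$ contains a nontrivial solution, then it contains a
nontrivial bounded steady state.
\end{theorem}

For $D=I$, results of this type are due to Quittner \cite{Q21,Q22}.
Our proof follows the scheme introduced by Guo, Ouyang and Xie \cite{GOX} for
the equation $(\partial_t-\Delta)^su=u^p$, in which the measures of superlevel
sets are controlled by the local energy dissipation. We observe that this scheme
applies to systems with arbitrary $D$.

\section{Proofs of Theorems~\ref{thm1}, \ref{thmE} and \ref{thmR}}

We write $B_\rho(a)$ for open balls in $\R^n$, and $Q_\rho(z)$ for open balls in
$\R^n\times\R$ with respect to the parabolic distance
$\max(|x-\tilde x|,|t-\tilde t|^{1/2})$. The center is omitted if it is the origin.
Set
$$ \sigma:=4\beta+2-n,\qquad \gamma:=n-2p\beta=n-2-2\beta. $$
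The last two inequalities in (\ref{range}) say precisely that $\sigma>0$ and
$\gamma\le1$. Set also
$$ M=M[U]:=|U|^{(p-1)/2}+|\nabla U|^{(p-1)/(p+1)}. $$
Under (\ref{scal}) this function is multiplied by $\lambda$, and
$M^{n+\sigma}$ is comparable to $|U|^{p+1}+|\nabla U|^2$.
Two elementary lemmas will be used repeatedly. The first is a form of the
doubling lemma of \cite{PQS}, and it applies to both of the above metrics.

\begin{dlemma}
Let $k>0$, $M(y)>0$, and let $M\ge0$ be continuous on the closed ball with center
$y$ and radius $3k/M(y)$. Then there is a point $x$ such that
$\dist(x,y)<2k/M(y)$, $M(x)\ge M(y)$, and $M\le2M(x)$ on the ball with center $x$
and radius $k/M(x)$.
\end{dlemma}

\begin{proof}
Start from $y$ and, as long as the last property fails, move to a point violating
it. The $j$-th step has length less than $2^{1-j}k/M(y)$ and at least doubles $M$,
so the process terminates.
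\end{proof}

\begin{ilemma}
Let $\sigma>0$ and let $f:[1,\infty)\to[0,\infty)$ be nondecreasing, with
$f(R)\le CR^n$. If for every $\eps>0$ there is $C_\eps$ such that
$f(R)\le\eps f(3R)+C_\eps R^{-\sigma}$ for $R\ge1$, then $f\equiv0$.
\end{ilemma}

\begin{proof}
For $\eps=3^{-n-1}$ we have $f(R)\le\eps^jf(3^jR)+2C_\eps R^{-\sigma}$.
Let $j\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
Suppose $U\not\equiv0$. Then $w$ is a nonconstant positive superharmonic function,
hence $n\ge3$. Put
$$ E(S):=\int_S M^{n+\sigma}\,dx. $$
The hypotheses are preserved, with the same $A$, if (\ref{scal}) is applied to both
$U$ and $w$. This multiplies $E$ by $\lambda^\sigma$ and integrals of $w^p$ by
$\lambda^{-\gamma}$. The constants in (\ref{w1})--(\ref{final}) below depend only on
$n,p,D,G,A$ (and on $\eps$, where indicated), so these estimates may be rescaled.

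\smallskip
{\it Step 1: Standard facts about $w$.} We have
\begin{gather}
 \int_{B_\rho(a)}w^p\le C\rho^\gamma,\qquad
 w(x)\ge c\int_{\R^n}|x-y|^{2-n}w^p(y)\,dy, \label{w1}\\
 \int_{\R^n} w^{p-1}\varphi^2\le\int_{\R^n}|\nabla\varphi|^2
 \quad\hbox{for compactly supported }\varphi\in H^1(\R^n). \label{w2}
\end{gather}
The first inequality follows by testing (\ref{dom}) with $\zeta^{2p\beta}$, where
$\zeta$ is a cut-off function, and using H\"older's inequality. The second follows
from the Riesz decomposition. For the third, note that the mollifications
$\tilde w$ of $w$ satisfy $-\Delta\tilde w\ge\tilde w^p$ by Jensen's inequality,
and test with $\varphi^2/\tilde w$.

If $\gamma\le0$, that is $(n-2)p\le n$, then (\ref{w1}) gives both $w\in L^p(\R^n)$
and $\liminf_{|x|\to\infty}|x|^{n-2}w(x)>0$, which is impossible. Thus
$0<\gamma\le1$.

\smallskip
{\it Step 2: The Pohozaev identity.}
We claim that if $\Sigma$ is a union of at most countably many balls whose radii add
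up to at most $1/4$, then
\begin{equation} \label{avoid}
 E(B_1)\le CE(B_2\setminus\Sigma)+C.
\end{equation}
Let $e:=\sum_id_i|\nabla u_i|^2$ and $V:=(x\cdot\nabla)U$.
Multiplying the system by $V+\frac n{p+1}U$ and using $U\cdot F(U)=(p+1)G(U)$,
we obtain
$$ \Bigl(\frac n{p+1}-\frac{n-2}2\Bigr)\int_{B_1}e
 =\int_{\partial B_1}\Bigl(G(U)-\frac e2+\Bigl(V+\frac n{p+1}U\Bigr)\cdot DV\Bigr). $$
The coefficient on the left is positive, and the right-hand side is at most
$C\int_{\partial B_1}M^{n+\sigma}+C$.
Next, (\ref{w2}) applied to $H^1$-extensions of the functions $u_i|_{B_1}$ gives
$$ \int_{B_1}|U|^{p+1}\le C\int_{B_1}\bigl(|\nabla U|^2+|U|^2\bigr)
 \le C\int_{B_1}e+\frac12\int_{B_1}|U|^{p+1}+C. $$
Hence $E(B_1)\le C\int_{\partial B_1}M^{n+\sigma}+C$ and, by rescaling,
$$ E(B_1)\le E(B_\rho)\le C\int_{\partial B_\rho}M^{n+\sigma}+C,\qquad 1<\rho<2. $$
The set of $\rho\in(1,2)$ for which $\partial B_\rho$ does not meet $\Sigma$ has
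measure at least $1/2$. Integration over this set yields (\ref{avoid}).

\smallskip
{\it Step 3: Balls of small mass.}
We show that for every $\eps>0$ there is $\delta>0$ such that
\begin{equation} \label{light}
 \int_{B_{3\rho}(a)}w^p\le\delta\rho^\gamma\quad\Longrightarrow\quad
 E(B_\rho(a))\le\eps E(B_{3\rho}(a))+C\rho^{-\sigma}.
\end{equation}
We may take $a=0$ and $\rho=1$. Call $x$ a {\it peak\/} if $M(x)>0$, the ball
$B_{\rho_x}(x)$ with $\rho_x:=1/M(x)$ lies in $B_3$, and $M\le2M(x)$ on this ball.
For every peak,
\begin{equation} \label{peak}
 \int_{B_{\rho_x}(x)}w^p\ge c\rho_x^\gamma,\qquad
 E(B_{\rho_x}(x))\ge c\rho_x^{-\sigma}.
\end{equation}
Indeed, by elliptic estimates, the steady states with $M(0)=1$ and $M\le2$ in $B_1$
form a precompact subset of $C^1(\overline{B_{1/2}})$ whose closure does not contain
zero. So $\int_{B_1}|U|^p\ge c$ and $E(B_1)\ge c$ for these solutions, and
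(\ref{peak}) follows by rescaling.

By Vitali's covering lemma there are at most countably many peaks $x_j$, with radii
$\rho_j:=\rho_{x_j}\le3$, such that the balls $B_{\rho_j}(x_j)$ are disjoint and every
peak lies in some $B_{3\rho_j}(x_j)$. From (\ref{peak}) and $\gamma\le1$ we get
$$ \sum_j\rho_j\le3\sum_j\rho_j^\gamma\le C\delta,\qquad
 \sum_j\rho_j^{-\sigma}\le CE(B_3). $$
Let $L\ge6$ and $\Sigma:=\bigcup_jB_{L\rho_j}(x_j)$. Consider
$y\in B_2\setminus\Sigma$ with $M(y)\ge3$. The Doubling Lemma with $k=1$ provides a
peak $x$ with $|x-y|<2/M(y)$. For a suitable $j$ we have
$|x-x_j|\le3\rho_j\le|y-x_j|/2$, and therefore $|y-x_j|\le2|y-x|\le4/M(y)$.
It follows that
$$ E(B_2\setminus\Sigma)\le C+C\sum_j\int_{|y-x_j|\ge L\rho_j}
 \frac{dy}{|y-x_j|^{n+\sigma}}\le C+CL^{-\sigma}E(B_3). $$
Choose first $L$ large and then $\delta$ so small that $\sum_jL\rho_j\le1/4$.
Now (\ref{avoid}) implies (\ref{light}).

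\smallskip
{\it Step 4: Choice of an intermediate scale.}
Fix $\eps>0$ and the corresponding $\delta$. For $j\ge2$ let $\ell_j:=2^{-j}$ and let
$Z_j$ be a maximal $\ell_j$-separated subset of $B_2$. For $a\in Z_j$, the balls
$B_{\ell_j/2}(a)$ are disjoint, the balls $B_{\ell_j}(a)$ cover $B_2$, and the balls
$B_{3\ell_j}(a)\subset B_3$ have overlap bounded in terms of $n$.
Call $a\in Z_j$ {\it heavy\/} if
$$ \int_{B_{3\ell_j}(a)}w^p>\delta\ell_j^\gamma, $$
and let $N_j$ be the number of heavy points. If $a$ is heavy, then the second
inequality in (\ref{w1}) gives
$w\ge h_j:=c\delta\ell_j^{-2\beta}$ on $B_{\ell_j/2}(a)$. Consequently,
$$ N_j\ell_j^\gamma=N_j\ell_j^n\,\ell_j^{-2p\beta}
 \le C\delta^{-p}h_j^p\,\bigl|\{w\ge h_j\}\cap B_3\bigr|. $$
The sequence $h_j$ increases geometrically, so
$\sum_{\{j:\,h_j\le w\}}h_j^p\le Cw^p$ and
$$ \sum_{j\ge2}N_j\ell_j^\gamma\le C\delta^{-p}\int_{B_3}w^p\le C\delta^{-p}. $$
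Hence there is an index $j\le2+4C\delta^{-p}$ for which
$N_j\ell_j\le N_j\ell_j^\gamma\le1/4$.
Apply (\ref{avoid}) with $\Sigma$ equal to the union of the balls $B_{\ell_j}(a)$
with heavy centers, and apply (\ref{light}) to the remaining balls. This gives
\begin{equation} \label{final}
 E(B_1)\le C\sum_{a\in Z_j}\bigl(\eps E(B_{3\ell_j}(a))+C\ell_j^{-\sigma}\bigr)+C
 \le C\eps E(B_3)+C_\eps,
\end{equation}
where $C$ is independent of $\eps$.

After rescaling, (\ref{final}) reads $E(B_R)\le C\eps E(B_{3R})+C_\eps R^{-\sigma}$.
Since $U$ is bounded, so are $\nabla U$ and $M$. The Iteration Lemma now shows that
$E(B_R)=0$ for all $R\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmR}]
Let $\cS_k$ be the set of those $V\in\cS$ for which $M[V](0,0)=1$ and $M[V]\le2$ in
$Q_k$. By parabolic $L^s$-estimates, any sequence $V_k\in\cS_k$ has a subsequence which
converges locally uniformly, together with the spatial gradients, to some $V\in\cS$
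with $M[V](0,0)=1$ and $M[V]\le2$.
Since $\cS$ contains a nontrivial solution, the Doubling Lemma and (\ref{scal}) show
that every $\cS_k$ is nonempty. Thus $\cS$ contains a nontrivial solution $U^*$ with
$M[U^*]\le2$.

Suppose that $\cS$ contains no nontrivial bounded steady state. By the same
compactness property we can then fix $k$ such that
\begin{equation} \label{gap}
 \int_{Q_k}|V_t|^2\ge\frac1k\qquad\hbox{for all }\ V\in\cS_k.
\end{equation}
Let $U\in\cS$ be arbitrary and put $\nu(S):=\int_S|U_t|^2\,dx\,dt$. Under (\ref{scal})
this quantity is multiplied by $\lambda^\sigma$.
Let $h\ge3k$, and let $z\in Q_2$ satisfy $M(z)\ge h$. The Doubling Lemma gives a point
$z'$ with $M(z')\ge h$ such that $Q_{k/M(z')}(z')\subset Q_{3k/h}(z)\subset Q_3$ and
such that the rescaling of $U$ about $z'$ with $\lambda=1/M(z')$ belongs to $\cS_k$.
By (\ref{gap}),
$$ \nu(Q_{3k/h}(z))\ge M(z')^\sigma/k\ge h^\sigma/k. $$
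We integrate over all such $z$ and use Fubini's theorem to find
$$ \bigl|\{M\ge h\}\cap Q_2\bigr|\le kh^{-\sigma}|Q_{3k/h}|\,\nu(Q_3)
 =Ch^{-n-\sigma-2}\nu(Q_3). $$
Therefore, for every $H\ge3k$,
\begin{equation} \label{level}
 \int_{Q_2}M^{n+\sigma}\le CH^{n+\sigma}+CH^{-2}\nu(Q_3).
\end{equation}

Next take $\zeta\in C_c^\infty(Q_2)$ with $\zeta=1$ on $Q_1$, and multiply
(\ref{eq-U}) by $\zeta^2U_t$. An integration by parts, justified by approximation in
$W^{2,1}_2$, gives
$$ \int\zeta^2|U_t|^2=\int\Bigl(\frac12\sum_id_i|\nabla u_i|^2-G(U)\Bigr)(\zeta^2)_t
 -2\sum_id_i\int\zeta\,\partial_tu_i\,\nabla u_i\cdot\nabla\zeta. $$
By Young's inequality,
\begin{equation} \label{energy}
 \nu(Q_1)\le C\int_{Q_2}M^{n+\sigma}.
\end{equation}
The constants in (\ref{level}) and (\ref{energy}) do not depend on $U\in\cS$.
Taking $H$ large and rescaling, we obtain
$\nu(Q_R)\le\eps\nu(Q_{3R})+C_\eps R^{-\sigma}$ for every $\eps>0$.
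For $U=U^*$, the rescaled form of (\ref{energy}) also gives $\nu(Q_R)\le CR^n$.
By the Iteration Lemma, $U^*$ is a steady state, contrary to our supposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Theorem~\ref{thmR}, applied to the set of all nonnegative solutions, it is enough
to consider a bounded steady state $U\ge0$. The function $W:=\xi\cdot DU$ is
comparable to $|U|$, and $-\Delta W=\xi\cdot F(U)\ge cW^p$ by (\ref{F2}) and
homogeneity. So $w:=c^\beta W$ satisfies (\ref{dom}), and Theorem~\ref{thmE} gives
$U\equiv0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm3} and \ref{thm5}}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The nonlinearity is locally H\"older continuous, so all solutions are classical.

\smallskip
{\it Step 1: Condition \eqref{P} passes to limits if $r<1$.}
Let $U_k$ be nonnegative solutions with exponents $r_k\to r$ which satisfy (\ref{P})
and converge to $U$ uniformly near $(x_0,t_0)$. We may assume $r_k\le\theta<1$.
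Suppose $g_i(U(x_0,t_0))=2a>0$. Then there is a cylinder
$\overline{B_\rho(x_0)}\times[t_1,t_0]$, $0<t_0-t_1\le1$, on which, for large $k$, the
$i$-th component $u$ of $U_k$ satisfies
$$ u>0,\qquad u_t-d_i\Delta u\ge au^{r_k}. $$
Let $\varphi$ be the first Dirichlet eigenfunction of $B_\rho(x_0)$ with
$\max\varphi=1$, and let $\psi:=\eta(t-t_1)^{1/(1-\theta)}\varphi$.
For a small $\eta\in(0,1)$ independent of $k$,
$$ \psi_t-d_i\Delta\psi\le C\eta^{1-\theta}\psi^\theta\le\tfrac a2\psi^{r_k}. $$
We have $u>\psi=0$ on the parabolic boundary, and the two differential inequalities
exclude a first contact point. Hence $u>\psi$, and in the limit
$u_i(x_0,t_0)\ge\psi(x_0,t_0)>0$.

Theorem~\ref{thmR} therefore applies to the set of all nonnegative solutions if
$r\ge1$, and to the set of those satisfying (\ref{P}) if $r<1$.
From now on $U$ is a bounded steady state in this set. We shall construct $w$ as in
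(\ref{dom}).

\smallskip
{\it Step 2: Power means.}
For each nonempty $I\subset\{1,\dots,m\}$ there are numbers $\xi^I_i>0$, $i\in I$, with
\begin{equation} \label{xiI}
 \sum_{i\in I}\xi_i^Ib_{ij}>0\ \hbox{ for all }j\in I,\qquad \sum_{i\in I}d_i\xi_i^I=1.
\end{equation}
Indeed, if $\zeta$ minimizes $\zeta\cdot\cB\zeta$ among probability vectors supported
in $I$, then $(\cB\zeta)_j\ge\zeta\cdot\cB\zeta>0$ for $j\in I$, and it suffices to
perturb and normalize $\zeta$. For $V\in(0,\infty)^m$ define
$$ \Phi_I(V):=\Bigl(\sum_{i\in I}d_i\xi_i^Iv_i^{1-r}\Bigr)^{1/(1-r)}\ \hbox{ if }r\ne1,
 \qquad \Phi_I(V):=\prod_{i\in I}v_i^{d_i\xi_i^I}\ \hbox{ if }r=1. $$
This weighted power mean is concave and $1$-homogeneous, and
$\partial_i\Phi_I=d_i\xi_i^I(\Phi_I/v_i)^r$ for $i\in I$.
It extends continuously to $[0,\infty)^m$. If $r\ge1$, the extension vanishes exactly
where $v_i=0$ for some $i\in I$. The function
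$$ H_I(V):=\Phi_I(V)^r\sum_{i\in I}\xi_i^Ig_i(V) $$
is continuous and $p$-homogeneous on $[0,\infty)^m$. By (\ref{xiI}),
\begin{equation} \label{Hpos}
 H_I(V)>0\quad\hbox{if }\ \Phi_I(V)>0\ \hbox{ and }\ v_j=0\hbox{ for all }j\notin I.
\end{equation}
We claim that
\begin{equation} \label{PhiH}
 -\Delta\Phi_I(U)\ge H_I(U)\quad\hbox{in the sense of distributions.}
\end{equation}
With $U^\eta:=(u_1+\eta,\dots,u_m+\eta)$, $\eta>0$, concavity gives
$$ -\Delta\Phi_I(U^\eta)\ge-\sum_{i\in I}\partial_i\Phi_I(U^\eta)\Delta u_i
 =\Phi_I(U^\eta)^r\sum_{i\in I}\xi_i^I\Bigl(\frac{u_i}{u_i+\eta}\Bigr)^rg_i(U). $$
As $\eta\to0$, the right-hand side converges boundedly to
$$ H_I(U)-\Phi_I(U)^r\sum_{i\in I,\ u_i=0}\xi_i^Ig_i(U). $$
The subtracted term vanishes if $r\ge1$, and it is nonpositive by (\ref{P}) if $r<1$.
This proves (\ref{PhiH}).

\smallskip
{\it Step 3: Induction over the faces.}
We find $c_I\ge0$ such that both
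$$ \Phi:=\sum_Ic_I\Phi_I\qquad\hbox{and}\qquad H:=\sum_Ic_IH_I $$
are positive on $[0,\infty)^m\setminus\{0\}$.
If $r<1$, then the single set $I=\{1,\dots,m\}$ suffices, by (\ref{Hpos}).

Let $r\ge1$. Denote by $K_l$ the compact set of nonnegative unit vectors with at most
$l$ nonzero components, and put $H^{(l)}:=\sum_{\#I=l}H_I$.
At a point of $K_l$, the only term of this sum which can be nonzero is the one for
which $I$ is the support of the point. Thus $H^{(l)}=0$ on $K_{l-1}$, and $H^{(l)}>0$
on $K_l\setminus K_{l-1}$ by (\ref{Hpos}). In particular $H^{(1)}>0$ on $K_1$.

Take $c_1:=1$, and suppose that $h:=\sum_{j<l}c_jH^{(j)}$ is positive on $K_{l-1}$.
Then $K_l\cap\{h\le0\}$ is a compact subset of $K_l\setminus K_{l-1}$. Hence
$h+c_lH^{(l)}>0$ on $K_l$ for large $c_l>0$. By induction, the choice $c_I:=c_{\#I}$
gives $H>0$ on $K_m$. Moreover, $\Phi(V)\ge\sum_iv_i$.

In both cases $\Phi(U)$ is comparable to $|U|$, and
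$-\Delta\Phi(U)\ge H(U)\ge c\,\Phi(U)^p$ by (\ref{PhiH}) and homogeneity.
Theorem~\ref{thmE} with $w:=c^\beta\Phi(U)$ yields $U\equiv0$.

\smallskip
{\it Step 4: Exponents slightly above the endpoint.}
Let $n\ge5$ and suppose that the assertion fails for a sequence
$p_k\downarrow p:=(n-1)/(n-3)$. For large $k$, the exponent $p_k$ is subcritical and
less than $3$. By Step~1 and Theorem~\ref{thmR} there are nontrivial bounded steady
states $U_k\ge0$ with exponent $p_k$ satisfying (\ref{P}). Using (\ref{scal}), we
arrange that $|U_k|\le1$ and $|U_k(0)|\ge1/2$. A subsequence converges to a nontrivial
steady state with exponent $p$, which satisfies (\ref{P}) by Step~1.
This contradicts Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
Let $d(z)$ be the parabolic distance from $z$ to the complement of
$\Omega\times(T_1,T_2)$. It suffices to prove $M[U](z)\le C/d(z)$.
If there is no such constant, then there are solutions $U_k$, in possibly different
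domains, and points $z_k$ with $M[U_k](z_k)>3k/d(z_k)$. The Doubling Lemma and
(\ref{scal}) produce nonnegative solutions in $Q_k$ with $M(0,0)=1$ and $M\le2$.
A subsequence converges to a nontrivial nonnegative solution of (\ref{eq-U}).
Where (\ref{P}) is required, it is inherited by Step~1 of the preceding proof.
This contradicts Theorem~\ref{thm1} or Theorem~\ref{thm3}.
\end{proof}

\section{Proofs of Theorems~\ref{thm2} and \ref{thm4}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $(n-2)p\ge n+2$, then $-\Delta u=u^p$ has a positive bounded solution in $\R^n$
(see \cite[Section~9]{QSb}). In this case take $G(U)=|U|^{p+1}/(p+1)$ and
$U=2^{-1/2}(u,u)$.

In the remaining case $n\ge5$, $(n-2)p<n+2$ and $(N-2)p>N$, where $N:=n-1$.
Following \cite{BY}, we solve a truncated variational problem on a cylinder and then
remove the truncation. For $U=(u,v)$ write $s=u+v$, $z=u-v$, and set
$$ G_0(U):=s^2z^2|U|^{p-3},\qquad G_\eps(U):=G_0(U)+\frac\eps{p+1}|U|^{p+1},\quad\eps>0. $$
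These functions are smooth away from the origin and homogeneous of degree $p+1>2$,
hence of class $C^{2+\alpha}_{loc}$. They are symmetric in $u,v$ and even in each
variable, and $|\nabla G_0(U)|\le C|z|\,|U|^{p-1}$. Since $s^2\le2|U|^2$, we have
$$ (\partial_u+\partial_v)G_0=sz^2|U|^{p-5}\bigl(4|U|^2+(p-3)s^2\bigr)\ge0
 \quad\hbox{for }\ U\ge0. $$
Thus $G_\eps$ satisfies (\ref{F2}) with $\xi=(1,1)$.

Write $x=(x',y)\in\R^N\times\R$ and put
$$ \phi(x):=(1+|x'|^2)^{(2-N)/2},\qquad
 P(x,U):=\int_0^{|U|}\min(\eps\tau^p,\phi^p(x))\,d\tau. $$
For $R\ge1$ let $\Omega_R:=\{|x'|<R\}\times(\R/2\pi{\mathbb Z})$. Consider the pairs
$U\in H^1_0(\Omega_R,\R^2)$ which are radial in $x'$ and satisfy $v(x',y)=u(x',-y)$ and
$\|\nabla U\|_2\le1$. As $p$ is subcritical, the functional
$$ J(U):=\int_{\Omega_R}\bigl(G_0(U)+P(x,U)\bigr)\,dx $$
attains its maximum on this set. The maximum is at least some $j_0>0$ independent of
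$R$ and $\eps$. A maximizer $U$ has $\|\nabla U\|_2=1$, and after taking absolute
values we may assume $U\ge0$. By symmetric criticality,
$$ -\kappa\Delta U=\nabla G_0(U)+\nabla_UP(x,U),\qquad \kappa=J'(U)U\ge J(U)\ge j_0. $$
In particular,
\begin{equation} \label{DeltaU}
 |\Delta U|\le C\bigl(|z|\,|U|^{p-1}+\phi^p\bigr)\quad\hbox{in }\Omega_R.
\end{equation}
Here and below, all constants and convergences are uniform in $R$ and $\eps$ until
$\eps$ is fixed.

Extend $U$ by zero and let $\bar U$ be its mean with respect to $y$. The Sobolev and
Poincar\'e inequalities give $\|\bar U\|_{2N/(N-2)}+\|U-\bar U\|_2\le C$. So
$\|U\|_{H^1(B_1(x))}\le C$, and radial symmetry implies that
$\|U\|_{L^2(B_1(x))}\to0$ as $|x'|\to\infty$.
The function $s\ge0$ satisfies $-\Delta s\le C(s^p+\phi^p)$ weakly in $\R^n$, and
$s^{p-1}$ is bounded in $L^q(B_1(x))$ for $q=\frac{2n}{(n-2)(p-1)}>\frac n2$.
Moser's local estimate for subsolutions gives
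$s(x)\le C(\|s\|_{L^2(B_1(x))}+\phi^p(x))$. Hence $|U|\le C$, and $U\to0$ as
$|x'|\to\infty$.

Let $\psi:=\phi^p\cos(y/2-\pi/4)$, which is comparable to $\phi^p$ for $0\le y\le\pi$.
By (\ref{DeltaU}) and Kato's inequality we can fix $R_0$ so large that
$$ -\Delta|z|-\tfrac18|z|\le C\phi^p,\qquad -\Delta\psi-\tfrac18\psi\ge\tfrac1{16}\psi $$
in $\{R_0<|x'|<R,\ 0<y<\pi\}$. The first Dirichlet eigenvalue of this set exceeds $1$,
and $z=0$ for $y\in\{0,\pi\}$ and for $|x'|=R$. The maximum principle, the bound
$|z|\le C$ and the oddness of $z$ in $y$ now give $|z|\le C\phi^p$ in $\Omega_R$.
Thus $|\Delta U|\le C\phi^p$. Since $(N-2)p>N$, the Newtonian potential of $\phi^p$ in
$\R^N$ is at most $C\phi$, and another comparison yields $|U|\le C_1\phi$.

Fix $\eps:=C_1^{-p}$. Then the truncation is inactive, so that
$$ -\kappa\Delta U=\nabla G_\eps(U),\qquad
 \kappa=(p+1)\int_{\Omega_R}G_\eps(U)\in[j_0,C]. $$
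Let $R\to\infty$ along a subsequence. By elliptic estimates and dominated convergence,
these relations persist in the limit. The limit of $\kappa^{-\beta}U$ is therefore a
nontrivial nonnegative bounded steady state for $G=G_\eps$, periodic in $y$.
By the symmetry, neither component vanishes identically. Since
$|\partial_uG_\eps|\le C|u|$ and $|\partial_vG_\eps|\le C|v|$ on bounded sets, both are
positive by the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
It is enough to treat $n=1$. We use the matrix considered in \cite{TTVW}:
$b_{12}=b_{21}=b_{13}=b_{31}=-\lambda$, and all other entries equal $1$.
Its quadratic form is $\zeta_1^2-2\lambda\zeta_1(\zeta_2+\zeta_3)+(\zeta_2+\zeta_3)^2$,
so it is strictly copositive for $0<\lambda<1$.

We apply a shooting argument to $-u_i''=u_i^rg_i(U)$ with $0\le r\le1/2$, the value
$r=0$ being auxiliary. Let $\tau>0$ be small, $L:=\pi/\sqrt2$, and
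$(a,b)\in K:=[\frac9{10},\frac{11}{10}]\times[\frac12,\frac32]$.
Take $\lambda:=1-b\tau/L$ and
$$ u_1(0)=1,\quad u_1'(0)=0,\quad u_2(0)=u_3(0)=\tau^2/2,\quad u_2'(0)=-u_3'(0)=a\tau. $$

As long as $u_3>0>u_3'$ and $x$ stays below a small absolute constant, $u_1$ is close
to $1$, $u_2$ is small and positive, $U''$ is bounded, and $u_3''\ge\frac12u_3^{1/2}$.
If $x_1$ is such a point, then $h:=u_3-u_3(x_1)$ satisfies $(h')^2\ge\frac23h^{3/2}$ on
$[0,x_1]$, whence $x_1-x\le Ch(x)^{1/4}$. For small $\tau$ there is consequently a first
point $T>0$ at which $u_3u_3'$ vanishes, and
$$ T-x\le C\min\bigl(u_3(x)^{1/4},|u_3'(x)|^{1/3}\bigr),\qquad 0\le x<T. $$
This estimate and continuous dependence on compact subintervals of $[0,T)$ show that
$T$, $U(T)$ and $U'(T)$ are continuous in $(a,b,r)$. Put $f_1:=u_3(T)+u_3'(T)$, so that
$f_1=0$ means $u_3(T)=u_3'(T)=0$. For $x>T$ set $u_3:=0$, and continue $u_1,u_2$ as a
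solution of the first two equations.

Let $r=0$. Then $u_3''\ge1/2$ gives $T=O(\tau)$, and each of $-u_1'',u_2'',u_3''$ equals
$1+O(\tau)$ on $[0,T)$. Hence
$$ u_3'(T)^2-2u_3(T)=(a^2-1)\tau^2+O(\tau^3). $$
So $f_1>0$ for $a=\frac9{10}$ and $f_1<0$ for $a=\frac{11}{10}$.
For $x>T$, the functions $s:=u_1+u_2$ and $z:=u_1-u_2$ solve $s''=-(1-\lambda)s$ and
$z''=-(1+\lambda)z$. Their values at $T$ are $1+O(\tau^2)$, while
$s'(T)=a\tau+O(\tau^2)$ and $0>z'(T)=O(\tau)$. Therefore
$$ s=1+\tau\Bigl(ax-\frac{bx^2}{2L}\Bigr)+O(\tau^2)\ \hbox{ in }C^1([T,3]),\qquad
 z=z_0\cos\bigl(\sqrt{1+\lambda}\,x+\omega\bigr), $$
with constants $z_0=1+O(\tau^2)$ and $\omega=O(\tau)$.
Note that $a-b/2\ge3/20$ on $K$. It follows that the first zero $\ell>T$ of
$u_2'=(s'-z')/2$ is simple, that $\ell=L+O(\tau)$, and that $u_2$ and $u_1=(s+z)/2$ are
positive on $[T,\ell]$. Moreover,
$$ f_2:=u_1'(\ell)=s'(\ell)=(a-b)\tau+O(\tau^2) $$
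is positive for $b=\frac12$ and negative for $b=\frac32$.

Now fix $\tau$. For all sufficiently small $r>0$, the point $\ell$ and the functions
$f_1,f_2$ remain well defined and continuous on $K$. The positivity of $u_1,u_2$ and
the signs on the sides of $K$ persist. By the Poincar\'e--Miranda theorem,
$f_1=f_2=0$ for some $(a,b)\in K$. The corresponding $U$ is a nonnegative classical
solution on $[0,\ell]$ with $U'(\ell)=0$. Extend it to $[-\ell,\ell]$ by
$(u_1,u_2,u_3)(-x):=(u_1,u_3,u_2)(x)$, and then to $\R$ by even reflections at the
endpoints. The result is a nontrivial nonnegative periodic steady state.
\end{proof}

\end{document}
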